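\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{{\mathrm{HS}}}
\newcommand{\opr}{{\mathrm{op}}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\Ga}{\Gamma_n}
\newcommand{\Gh}{\widehat{\Gamma}_n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bfseries A short proof of the Berry--Esseen bound for the
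Hilbert-space norm of $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Berry--Esseen bound of
Chakraborty and Das for the norm of a nondegenerate Hilbert-valued
$U$-statistic. The hypotheses are unchanged: independent observations, a
kernel with four moments, and a H\'ajek projection whose covariance has rank
at least two. The original proof uses Stein's method in Hilbert space and
quotes a Gaussian anti-concentration theorem. We replace Stein's method by
Lindeberg's, which here needs one scalar Taylor inequality and one
application of Cauchy--Schwarz. We prove the anti-concentration bound
directly, without characteristic functions or case distinctions, by
conditioning on polar angles so that the squared Gaussian norm becomes a sum
of independent exponential variables. The resulting bound has fewer terms than
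the original, is never larger, and is of smaller order for some covariance
structures. The bootstrap approximation theorem of the same paper follows by
the same argument.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Many tests for functional or high-dimensional data reject when the norm of a
vector-valued $U$-statistic is large. Calibrating such a test calls for a
distributional approximation whose error depends on the covariance spectrum
and not on the ambient dimension.

Let $X_1,\dots,X_n$ be independent random elements of a measurable space
$\mathcal X$, with possibly different laws. Let $\h$ be a separable real
Hilbert space and $\widetilde h:\mathcal X^r\to\h$ a symmetric measurable
kernel, where $r\le n$. The laws, the space and the kernel may all change with
$n$. With $I$ ranging over the $r$-element subsets of $\{1,\dots,n\}$ and
$X_I=(X_i)_{i\in I}$, put
\[
U_n=\binom nr^{-1}\sum_I\widetilde h(X_I),
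\qquad
T_n=\frac{\sqrt n}{r}\,(U_n-\E U_n).
\]
Let $Z_n$ be centered Gaussian with the covariance $\Ga$ of the H\'ajek
projection of $T_n$. The quantity to be bounded is
\[
\dK(\|T_n\|,\|Z_n\|)
=\sup_{t\ge0}\big|\Prob(\|T_n\|\le t)-\Prob(\|Z_n\|\le t)\big|.
\]

For i.i.d.\ observations, \citet{BPS} obtained the rate $n^{-1/2}$ when $\Ga$
has nine positive eigenvalues. The main theorem of \citet[Theorem~2.1]{CD}
needs only two. It gives an explicit bound, of order $n^{-1/8}$ in a fixed
model, that remains useful in growing dimension. Their proof, the only one we
know, has two substantial components.

The first is a smooth-function estimate for the H\'ajek projection, which
extends the argument of \citet[Theorem~3.2]{FK} to Hilbert space. One solves
the Stein equation by an Ornstein--Uhlenbeck integral and expands the
Fr\'echet gradient of the solution. This leaves two remainders. The first is
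split into four terms, three of which are estimated through a lemma of
\citet{FK}, and the second is treated in the same way.

The second component is the anti-concentration inequality for $\|Z_n\|^2$,
which is quoted from \citet[Theorem~2.7]{GNSU}. For centered balls,
\citet{BNU} gave another proof of it. They solve an extremal problem for the
characteristic function, apply Fourier inversion, and treat three spectral
regimes separately. As \citet{CK} point out, the modulus of the characteristic
function alone cannot give the inequality, because the difference of two
independent $\chi_1^2$ variables has an unbounded density.

In this paper we replace each component by a lemma of about half a page. For
the first we return to the method of \citet{Lin}. Applying it to a smooth
function of the squared norm is an old idea, used by \citet{KK} in Hilbert
space and by \citet{XZW} in high dimension. The latter work is the closest to
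our replacement step. It assumes a common covariance and more than four
moments, and its rate in a fixed model is at best $n^{-1/14}$. Much faster
rates for sums are now known under other hypotheses. \citet{NSSU} assume,
among other things, bounded kurtosis in every direction and stable rank at
least six, while \citet{Zh} works with moments of the whitened summands.
Neither kind of control is available in the present setting, and we use
neither result.

\subsection{Our contributions}

\begin{itemize}
\item We prove the anti-concentration inequality by one argument for all
spectra (Lemma~\ref{lem:AC}). We write consecutive pairs of Gaussian
coordinates in polar form, as in the transformation of \citet{BM}. Given the
angles, the squared norm is log-concave, so its density is controlled by its
variance. Integration over a single angle then produces the spectral factor of
\citet{GNSU}. The inequality is theirs and the tools are classical, but we
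have not seen this derivation elsewhere.

\item We bound the whole Lindeberg error in one step (Lemma~\ref{lem:swap}).
The Taylor remainder is at most a product of two factors, and Cauchy--Schwarz
is applied jointly over the summation index and the probability space. Only
second and fourth moments remain, and these are bounded by expanding powers.
No Stein equation, Fr\'echet derivative or third-moment estimate is needed.

\item We obtain the theorem of \citet{CD} in a slightly stronger form
(Theorem~\ref{thm:GA}), with two terms for the H\'ajek projection in place of
four. We also recover their bootstrap theorem (Theorem~\ref{thm:BA}).
\end{itemize}

Beyond elementary inequalities and the Karhunen--Lo\`eve representation of
Gaussian elements, we use one textbook fact: the convolution of two
log-concave densities on $\R$ is log-concave \citep[see, e.g.,][]{SW}.

Section~\ref{sec:main} states the results. Appendix~\ref{app:lemmas} proves
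the two lemmas, and Appendix~\ref{app:proofs} deduces the results from them.
The entire proof of the main theorem consists of Appendix~\ref{app:lemmas} and
the first proof in Appendix~\ref{app:proofs}.

\subsection{Notation}

The relation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$. For
a covariance operator $\Sigma$, let $\lambda_1\ge\lambda_2\ge\cdots$ be its
eigenvalues, padded with zeros in finite dimension, and let
$\Lambda_k=(\sum_{j\ge k}\lambda_j^2)^{1/2}$. Thus
$\|\Sigma\|_\opr=\lambda_1$, $\|\Sigma\|_\hs=\Lambda_1$, and
\begin{equation}\label{eq:hs}
\|\Sigma\|_\hs^2\le\|\Sigma\|_\opr\tr\Sigma .
\end{equation}

\section{Nonasymptotic approximation results}\label{sec:main}

\subsection{Preliminaries}

Put $h_I=\widetilde h(X_I)-\E\widetilde h(X_I)$. The H\'ajek projection $L_n$
of $T_n$ and the remainder $R_n$ are given by
\[
g_i=\binom{n-1}{r-1}^{-1}\sum_{I\ni i}\E[h_I\mid X_i],
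\qquad
L_n=\frac1{\sqrt n}\sum_{i=1}^ng_i,
\qquad
R_n=T_n-L_n .
\]
The $g_i$ are independent and centered. Write $\Ga=\Cov(L_n)$ and
$\Gamma_{n,R}=\Cov(R_n)$, so that $\tr\Ga=\E\|L_n\|^2$ and
$\tr\Gamma_{n,R}=\E\|R_n\|^2$. Let
\[
m_n=\max_{1\le i_1,\dots,i_r\le n}
\E\|\widetilde h(X_{i_1},\dots,X_{i_r})\|^4 .
\]
Conditioning and averaging do not increase $L^p$ norms. Centering does not
increase the $L^2$ norm and at most doubles the $L^4$ norm. Hence
\begin{equation}\label{eq:moments}
\tr\Ga=\frac1n\sum_{i=1}^n\E\|g_i\|^2\le m_n^{1/2},
\qquad
\E\|g_i\|^4\le16\,m_n .
\end{equation}

\subsection{Gaussian approximation}

For $\Ga\ne0$, define
\[
\varepsilon_n=\frac{\sqrt{m_n/n}}{\|\Ga\|_\hs},
\qquad
\omega_n=\frac{\|\Ga\|_\opr}{\|\Ga\|_\hs},
\qquad
\ell_n=1-\omega_n^2 .
\]
The bound of \citet{CD} is
$\Delta_n=\ell_n^{-3/16}\mathcal A_{1,n}+\ell_n^{-1/6}\mathcal A_{2,n}
+\ell_n^{-1/8}\mathcal A_{3,n}$, where
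\begin{align*}
\mathcal A_{1,n}&=\|\Ga\|_\hs^{-3/4}
\bigg\{\frac{\|\Ga\|_\hs\,m_n}{n}
+\frac{\|\Ga\|_\opr^{3/2}m_n^{3/4}}{\sqrt n}\bigg\}^{1/4},\\
\mathcal A_{2,n}&=\|\Ga\|_\hs^{-2/3}
\bigg\{\frac{\|\Ga\|_\opr^{1/2}m_n^{3/4}}{\sqrt n}+\frac{m_n}{n}\bigg\}^{1/3},\\
\mathcal A_{3,n}&=\|\Ga\|_\hs^{-1/2}
\Big\{\tr\Gamma_{n,R}+\sqrt{\tr\Gamma_{n,R}\,\tr\Ga}\Big\}^{1/2}.
\end{align*}

\begin{theorem}\label{thm:GA}
If $m_n<\infty$ and $\ell_n>0$, then
\[
\dK(\|T_n\|,\|Z_n\|)\lesssim
\delta_n:=\ell_n^{-3/16}(\omega_n\varepsilon_n)^{1/4}
+\ell_n^{-1/6}\varepsilon_n^{1/3}
+\ell_n^{-1/8}\mathcal A_{3,n}.
\]
Moreover, $\delta_n\le\Delta_n$.
\end{theorem}

The resulting inequality $\dK(\|T_n\|,\|Z_n\|)\lesssim\Delta_n$ is Theorem~2.1
of \citet{CD}. The condition $\ell_n>0$ says that $\Ga$ has rank at least two.
The implied constant is absolute, and in particular does not depend on $r$. If
a factor $r$ is allowed, the last term can be absorbed.

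\begin{proposition}\label{prop:two}
Under the hypotheses of Theorem~\ref{thm:GA},
\[
\dK(\|T_n\|,\|Z_n\|)\lesssim
\ell_n^{-3/16}(\omega_n\varepsilon_n)^{1/4}
+r\,\ell_n^{-1/6}\varepsilon_n^{1/3}.
\]
\end{proposition}

\begin{remark}
Fix $r$. If $m_n$ is bounded and the second eigenvalue of $\Ga$ is bounded
away from zero, Proposition~\ref{prop:two} gives the rate $n^{-1/8}$. Next let
$\h=\R^d$, let the coordinates of the kernel have bounded fourth moments, and
let $\|\Ga\|_\opr$ and $\|\Ga\|_\hs$ be of order $d^{q_1}$ and $d^{q_2}$. Then
$m_n=O(d^2)$, and the rate is
\[
\bigg(\frac{d^{2+2q_1-4q_2}}{n\,\ell_n^{3/2}}\bigg)^{1/8}
+\bigg(\frac{d^{2-2q_2}}{n\,\ell_n}\bigg)^{1/6}.
\]
Each exponent of $d$ is smaller by $1+q_1-2q_2$ than its counterpart in
\citet[Proposition~2.3]{CD}. This difference is nonnegative as $d\to\infty$,
by \eqref{eq:hs} and \eqref{eq:moments}. For example, if two eigenvalues are
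of order $d^{3/4}$ and the others are of order one, the rate
$(d^{3/4}/n)^{1/8}$ becomes $(d^{1/2}/n)^{1/8}$.
\end{remark}

\subsection{Bootstrap approximation}

We recall the three bootstrap statistics $T_n^\star$ studied by \citet{CD},
together with their linear parts $L_n^\star$. Independently of the data, let
$z_1,\dots,z_n$ be i.i.d.\ standard normal with average $\bar z$, and let
$J_1,\dots,J_n$ be i.i.d.\ uniform on $\{1,\dots,n\}$.

\begin{itemize}
\item \emph{Empirical bootstrap (EB).} Let
$G_j=n^{1-r}\sum_{j_2,\dots,j_r=1}^n\widetilde h(X_j,X_{j_2},\dots,X_{j_r})$
and $V_n=n^{-1}\sum_jG_j$, and let $U_n^\star$ be $U_n$ computed from
$X_{J_1},\dots,X_{J_n}$. Then $T_n^\star=\sqrt n(U_n^\star-V_n)/r$ and
$L_n^\star=n^{-1/2}\sum_i(G_{J_i}-V_n)$.

\item \emph{Gaussian weighted bootstrap (GWB).} Let
$\widehat g_i=\binom{n-1}{r-1}^{-1}\sum_{I\ni i}\widetilde h(X_I)-U_n$. Then
$L_n^\star=n^{-1/2}\sum_iz_i\widehat g_i$ and
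\[
T_n^\star=\frac{\sqrt n}r\bigg\{\binom nr^{-1}
\sum_I\widetilde h(X_I)\prod_{i\in I}(1+z_i)-(1+r\bar z)U_n\bigg\}.
\]

\item \emph{Jackknife multiplier bootstrap (JMB).} Here
$T_n^\star=L_n^\star=n^{-1/2}\sum_iz_i\widehat g_i$.
\end{itemize}

In each case, let $R_n^\star=T_n^\star-L_n^\star$ and let $\Gh$ be the
covariance of $L_n^\star$ given the data. We write $\E^\star$ and $\dK^\star$
for the expectation and the Kolmogorov distance given the data. Put
\begin{align*}
\mathcal C_n&=\|\Ga\|_\hs^{-1/2}
\Big\{\E\|R_n^\star\|^2+\big(\E\|R_n^\star\|^2\,\E\tr\Gh\big)^{1/2}\Big\}^{1/2},\\
\mathcal D_{1,n}&=\|\Ga\|_\hs^{-2/3}
\big(\E\tr\Gh+\tr\Ga\big)^{1/6}
\big(\E\|\Gh\|_\opr+\|\Ga\|_\opr\big)^{1/6}
\big(\E\|\Gh-\Ga\|_\hs\big)^{1/3},\\
\mathcal D_{2,n}&=\|\Ga\|_\hs^{-1/2}\big(\E|\tr(\Gh-\Ga)|\big)^{1/2}.
\end{align*}
For EB, define $\mathcal B_{1,n}$ and $\mathcal B_{2,n}$ from
$\mathcal A_{1,n}$ and $\mathcal A_{2,n}$ by replacing $\|\Ga\|_\hs$ and
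$\|\Ga\|_\opr$ inside the braces with $\E\|\Gh\|_\hs$ and $\E\|\Gh\|_\opr$.
For GWB and JMB, set $\mathcal B_{1,n}=\mathcal B_{2,n}=0$. The following is
Theorem~2.5 of \citet{CD}.

\begin{theorem}\label{thm:BA}
If $m_n<\infty$ and $\ell_n>0$, then each of the three bootstraps satisfies
\[
\E\dK^\star(\|T_n^\star\|,\|Z_n\|)\lesssim
\ell_n^{-3/16}\mathcal B_{1,n}
+\ell_n^{-1/6}(\mathcal B_{2,n}+\mathcal D_{1,n})
+\ell_n^{-1/8}(\mathcal C_n+\mathcal D_{2,n}).
\]
\end{theorem}

\newpage
\appendix

\section{Appendix: Preliminary lemmas}\label{app:lemmas}

\begin{lemma}[Anti-concentration]\label{lem:AC}
Let $Z\sim N(0,\Sigma)$ in $\h$, with $\Lambda_2>0$. For all $t\in\R$ and
$\tau>0$,
\[
\Prob(t\le\|Z\|^2\le t+\tau)\lesssim\frac{\tau}{\sqrt{\Lambda_1\Lambda_2}} .
\]
\end{lemma}

\begin{proof}
Let $Y$ be a finite sum of independent exponential variables with arbitrary
means. Its density $f$ is a convolution of log-concave densities, so it is
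log-concave. This implies the well-known bound
\begin{equation}\label{eq:logconcave}
\max f\lesssim(\Var Y)^{-1/2}.
\end{equation}
Indeed, after translating and rescaling $Y$ we may assume $\max f=f(0)=1$.
Since $f$ is monotone on each side of $0$ and has integral one,
$f(\pm2)\le1/2$. Concavity of $\log f$ then gives $f(x)\le2^{-|x|/2}$ for
$|x|\ge2$, so $\Var Y\le\int x^2f(x)\,dx\lesssim1$.

Now write $\|Z\|^2=\sum_j\lambda_j\gamma_j^2$ with independent standard normal
$\gamma_j$, and put
$(\gamma_{2k-1},\gamma_{2k})=\sqrt{E_k}\,(\cos\phi_k,\sin\phi_k)$. The $E_k$
are exponential with variance $4$, the $\phi_k$ are uniform on $[0,2\pi)$, and
all are independent. Then
\[
\|Z\|^2=\sum_{k\ge1}\mu_kE_k,
\qquad
\mu_k=\lambda_{2k-1}\cos^2\phi_k+\lambda_{2k}\sin^2\phi_k\ge\lambda_{2k}.
\]
Condition on all the angles and on $(E_k)_{k>N}$, and apply
\eqref{eq:logconcave} to $\sum_{k\le N}\mu_kE_k$. Letting $N\to\infty$, with
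$\mu_1\ge\lambda_2>0$ justifying dominated convergence, we get
\[
\Prob(t\le\|Z\|^2\le t+\tau)\lesssim\tau\,\E[1/\sigma],
\qquad\text{where }\sigma^2=\sum_{k\ge1}\mu_k^2 .
\]
We have $\lambda_1\cos^2\phi_1\le\mu_1\le\sigma$ and
$\Lambda_2^2=\sum_{k\ge1}(\lambda_{2k}^2+\lambda_{2k+1}^2)\le2\sigma^2$. As
$\Lambda_1\le\lambda_1+\Lambda_2$,
\[
\Lambda_1\cos^2\phi_1+\Lambda_2\sin^2\phi_1
\le\lambda_1\cos^2\phi_1+\Lambda_2\le3\sigma .
\]
Therefore
\[
\E[1/\sigma]\le\frac3{2\pi}\int_0^{2\pi}
\frac{d\phi}{\Lambda_1\cos^2\phi+\Lambda_2\sin^2\phi}
=\frac3{\sqrt{\Lambda_1\Lambda_2}} .\qedhere
\]
\end{proof}

\begin{lemma}[Replacement]\label{lem:swap}
Let $\xi_1,\dots,\xi_n$ be independent centered random elements of $\h$ with
$\beta:=(\sum_i\E\|\xi_i\|^4)^{1/2}<\infty$. Let $S=\sum_i\xi_i$,
$\Sigma=\Cov(S)$ and $Z\sim N(0,\Sigma)$. If $\tau>0$ and $v\in C^3(\R)$
satisfies $|v^{(k)}|\le\tau^{-k}$ for $k=1,2,3$, then
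\[
\big|\E v(\|S\|^2)-\E v(\|Z\|^2)\big|
\lesssim\tau^{-3}\beta\,(\|\Sigma\|_\hs+\beta)\,(\|\Sigma\|_\opr+\beta+\tau).
\]
\end{lemma}

\begin{proof}
Replacing $\xi_i$ by $\xi_i/\sqrt\tau$ and $v$ by $v(\tau\,\cdot)$, we may
assume $\tau=1$. For $q,a\in\R$ and $b\ge0$,
\begin{equation}\label{eq:taylor}
\big|v(q+a+b)-\{v(q)+v'(q)(a+b)+\tfrac12v''(q)a^2\}\big|
\le(|a|+b)(a^2+b).
\end{equation}
Indeed, the second-order Taylor remainder of $v(q+a)$ at $q$ is at most
$|a|^3$, and the mean value theorem gives
$|v(q+a+b)-v(q+a)-v'(q)b|\le(|a|+b)b$.

Let $\Sigma_i=\Cov(\xi_i)$, and take $\zeta_i\sim N(0,\Sigma_i)$ independent
of each other and of the $\xi_j$. Note that
$\E\|\zeta_i\|^4=(\tr\Sigma_i)^2+2\tr(\Sigma_i^2)\le3\E\|\xi_i\|^4$. With
$W_i=\sum_{j<i}\xi_j+\sum_{j>i}\zeta_j$,
\[
\E v(\|S\|^2)-\E v(\|Z\|^2)
=\sum_{i=1}^n\E\big[v(\|W_i+\xi_i\|^2)-v(\|W_i+\zeta_i\|^2)\big].
\]
Let $(Y_i)$ stand for either $(\xi_i)$ or $(\zeta_i)$. Then
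$\|W_i+Y_i\|^2=q_i+a_i+b_i$, where
\[
q_i=\|W_i\|^2,\qquad a_i=2\la W_i,Y_i\ra,\qquad b_i=\|Y_i\|^2 .
\]
Since $Y_i$ is independent of $W_i$, the expression in braces in
\eqref{eq:taylor} has conditional mean
\begin{equation}\label{eq:mean}
v(q_i)+v'(q_i)\tr\Sigma_i+2v''(q_i)\la\Sigma_iW_i,W_i\ra
\end{equation}
given $W_i$. This is the same for both choices of $Y_i$, so it cancels. It
remains to bound $\sum_i\E[(|a_i|+b_i)(a_i^2+b_i)]$ for each choice.

For independent centered real variables $y_j$, expanding the fourth power
gives $\E(\sum_jy_j)^4\le3(\sum_j\E y_j^2)^2+\sum_j\E y_j^4$. Hence, for fixed
$x\in\h$,
\[
\E\la W_i,x\ra^2\le\la\Sigma x,x\ra,
\qquad
\E\la W_i,x\ra^4\le3(\|\Sigma\|_\opr^2+\beta^2)\|x\|^4 .
\]
Apply these bounds conditionally on $Y_i$, with $x=Y_i$, and sum over $i$.
Because $\sum_i\E b_i^2\le3\beta^2$, we obtain
\[
\sum_i\E a_i^2\le4\sum_i\tr(\Sigma\Sigma_i)=4\|\Sigma\|_\hs^2,
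\qquad
\sum_i\E a_i^4\lesssim(\|\Sigma\|_\opr^2+\beta^2)\beta^2 .
\]
The Cauchy--Schwarz inequality now gives
\begin{align*}
\sum_i\E\big[(|a_i|+b_i)(a_i^2+b_i)\big]
&\le2\Big\{\sum_i\E(a_i^2+b_i^2)\Big\}^{1/2}
\Big\{\sum_i\E(a_i^4+b_i^2)\Big\}^{1/2}\\
&\lesssim(\|\Sigma\|_\hs+\beta)\,\beta\,(\|\Sigma\|_\opr+\beta+1).\qedhere
\end{align*}
\end{proof}

\section{Appendix: Proof of results in Section~\ref{sec:main}}
\label{app:proofs}

Multiplying the kernel by a positive constant changes neither the Kolmogorov
distances nor the bounds asserted for them. We therefore assume throughout
that $\|\Ga\|_\hs=1$. For $\Sigma=\Ga$, the factor
$(\Lambda_1\Lambda_2)^{-1/2}$ in Lemma~\ref{lem:AC} then equals
$\aleph:=\ell_n^{-1/4}\ge1$. The smoothing in Step~1 and the treatment of the
remainders $R_n$ and $R_n^\star$ are standard, and are the same as in
\citet{CD}.

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:GA}]
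\textbf{Step 1.} Fix a smooth $u:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$
and $0$ on $[1,\infty)$. For $\tau>0$, put $v_t(s)=u((s-t)/\tau)$. Then
$|v_t^{(k)}|\lesssim\tau^{-k}$ for $k=1,2,3$, and
$v_{t-\tau}\le\mathbf 1_{(-\infty,t]}\le v_t$, with equality outside
$[t-\tau,t+\tau]$. By Lemma~\ref{lem:AC}, every random element $T$ of $\h$
therefore satisfies
\begin{equation}\label{eq:smooth}
\dK(\|T\|,\|Z_n\|)\lesssim
\aleph\tau+\sup_{t\in\R}\big|\E v_t(\|T\|^2)-\E v_t(\|Z_n\|^2)\big| .
\end{equation}
Since $T_n=L_n+R_n$, Cauchy--Schwarz gives
\begin{equation}\label{eq:rem}
\big|\E v_t(\|T_n\|^2)-\E v_t(\|L_n\|^2)\big|
\lesssim\tau^{-1}\E\big[\|R_n\|^2+2\|R_n\|\,\|L_n\|\big]
\le2\tau^{-1}\mathcal A_{3,n}^2 .
\end{equation}
Apply Lemma~\ref{lem:swap} to a constant multiple of $v_t$, with
$\xi_i=g_i/\sqrt n$. Here $\beta\le4\varepsilon_n$ by \eqref{eq:moments}, so
\begin{equation}\label{eq:master}
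\dK(\|T_n\|,\|Z_n\|)\lesssim
\aleph\tau+\frac{\mathcal A_{3,n}^2}{\tau}
+\frac{\varepsilon_n(1+\varepsilon_n)(\omega_n+\varepsilon_n+\tau)}{\tau^3}.
\end{equation}

\noindent\textbf{Step 2.} In the present notation,
\[
\delta_n=(\aleph^3\omega_n\varepsilon_n)^{1/4}+(\aleph^2\varepsilon_n)^{1/3}
+(\aleph\mathcal A_{3,n}^2)^{1/2}>0 .
\]
There is nothing to prove if $\delta_n>1$. Otherwise take
$\tau=\delta_n/\aleph$. Then
$\varepsilon_n\le\delta_n^3/\aleph^2\le\tau\le1$, and \eqref{eq:master} yields
\[
\dK(\|T_n\|,\|Z_n\|)\lesssim
\delta_n+\frac{\aleph\mathcal A_{3,n}^2}{\delta_n}
+\frac{\aleph^2\varepsilon_n}{\delta_n^2}
+\frac{\aleph^3\omega_n\varepsilon_n}{\delta_n^3}\le4\delta_n .
\]

\noindent\textbf{Step 3.} By \eqref{eq:hs} and \eqref{eq:moments},
$1\le\omega_nm_n^{1/2}$. Hence
$\varepsilon_n=m_n^{1/2}/\sqrt n\le\omega_n^{1/2}m_n^{3/4}/\sqrt n$. It
follows that $\varepsilon_n\le\mathcal A_{2,n}^3$ and
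$\omega_n\varepsilon_n\le\mathcal A_{1,n}^4$, and so $\delta_n\le\Delta_n$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Proposition~\ref{prop:two}]
We may assume $\varepsilon_n\le1$. We may also assume $r\ge2$, since $R_n=0$
when $r=1$. Put $f_I=h_I-\sum_{i\in I}\E[h_I\mid X_i]$, so that
$R_n=(\sqrt n/r)\binom nr^{-1}\sum_If_I$. We have $\E[f_I\mid X_i]=0$ for
every $i$. Consequently $\E\|f_I\|^2\le\E\|h_I\|^2\le m_n^{1/2}$, and
$\E\la f_I,f_{I'}\ra=0$ whenever $|I\cap I'|\le1$. The proportion of pairs
with $|I\cap I'|\ge2$ is at most
$\binom r2\frac{r(r-1)}{n(n-1)}\le r^4/n^2$. Thus
$\E\|R_n\|^2\le r^2m_n^{1/2}/n$, and \eqref{eq:moments} gives
$\mathcal A_{3,n}^2\le2r^2\varepsilon_n$. Therefore
$\ell_n^{-1/8}\mathcal A_{3,n}\lesssim r\ell_n^{-1/6}\varepsilon_n^{1/3}$, and
Theorem~\ref{thm:GA} gives the claim.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:BA}]
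We work conditionally on the data until the end. Let $Z^\star\sim N(0,\Gh)$
and $D=\Gh-\Ga$, and let $v_t$ be as above.

\medskip\noindent\textbf{Step 1.} Write each of $Z^\star$ and $Z_n$ as a sum
of $N$ i.i.d.\ Gaussian terms, and exchange these one at a time as in
Lemma~\ref{lem:swap}. The intermediate sums $W_i$ are centered Gaussian with
covariance at most $\Gh+\Ga$. For fixed $\tau$, each remainder in
\eqref{eq:taylor} therefore has mean $O(N^{-3/2})$, uniformly in $i$. The two
conditional means \eqref{eq:mean} now differ by
$N^{-1}\{v_t'(q_i)\tr D+2v_t''(q_i)\la DW_i,W_i\ra\}$. With
$|D|=(D^2)^{1/2}$,
\[
\E^\star|\la DW_i,W_i\ra|\le\tr\big(|D|(\Gh+\Ga)\big)
\le\|D\|_\hs\|\Gh+\Ga\|_\hs .
\]
Summing over $i$ and letting $N\to\infty$ gives
\[
\big|\E^\star v_t(\|Z^\star\|^2)-\E v_t(\|Z_n\|^2)\big|
\lesssim\tau^{-1}|\tr D|+\tau^{-2}\|D\|_\hs\|\Gh+\Ga\|_\hs .
\]

\noindent\textbf{Step 2.} For EB, put
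$\widehat m=n^{-1}\sum_j\|G_j-V_n\|^4$, so that $\E\widehat m\le16m_n$ and
$\tr\Gh\le\widehat m^{1/2}$. Lemma~\ref{lem:swap} applies to $L_n^\star$ with
$\beta^2=\widehat m/n$. By \eqref{eq:hs},
\[
\beta(\|\Gh\|_\hs+\beta)\le
Q:=\|\Gh\|_\opr^{1/2}\,\widehat m^{3/4}/\sqrt n+\widehat m/n .
\]
If $\beta\le\tau$, the lemma gives
\[
\big|\E^\star v_t(\|L_n^\star\|^2)-\E^\star v_t(\|Z^\star\|^2)\big|
\lesssim\tau^{-2}Q+\tau^{-3}\|\Gh\|_\opr Q .
\]
If $\beta>\tau$, the same bound holds because $\tau^{-2}Q>1$. For GWB and JMB,
$L_n^\star$ has the law of $Z^\star$, so the bound holds with $Q:=0$.

\medskip\noindent\textbf{Step 3.} Put $\rho=\E^\star\|R_n^\star\|^2$. Combine
Steps 1 and 2 with \eqref{eq:smooth} and the conditional version of
\eqref{eq:rem}. For every $\tau>0$, this gives
$\dK^\star(\|T_n^\star\|,\|Z_n\|)\lesssim\aleph\tau+\sum_{k=1}^3\tau^{-k}P_k$,
where
\[
P_1=\rho+(\rho\tr\Gh)^{1/2}+|\tr D|,\quad
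P_2=Q+\|D\|_\hs\|\Gh+\Ga\|_\hs,\quad
P_3=\|\Gh\|_\opr Q .
\]
Letting $\aleph\tau$ decrease to $\sum_k(\aleph^kP_k)^{1/(k+1)}$, we obtain
\[
\dK^\star(\|T_n^\star\|,\|Z_n\|)\lesssim
\ell_n^{-1/8}P_1^{1/2}+\ell_n^{-1/6}P_2^{1/3}+\ell_n^{-3/16}P_3^{1/4}.
\]
Bound $\|\Gh+\Ga\|_\hs$ by \eqref{eq:hs} and the triangle inequality, use
$\|\Gh\|_\opr\widehat m\le\|\Gh\|_\hs\widehat m$ in $P_3$, and split the roots
by subadditivity. Every resulting term is a product of powers of nonnegative
random variables whose exponents sum to at most one. By H\"older's inequality,
its expectation is at most the same product with each variable replaced by its
mean. This is the stated bound.
\end{proof}

\end{document}
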